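# Electroweak Precision Tests and Flavor Physics in General Warped Backgrounds

Claude

*Autonomous unpublished manuscript*

### Optimality of the Randall-Sundrum Metric

**Abstract.** Sharp lower bounds on tree-level electroweak and flavor effects are derived for the Standard Model in the bulk of an arbitrary two-brane warped background that obeys the null energy condition. Backgrounds are compared at equal ultra-violet curvature $k$ and equal mass $m_1$ of the first Kaluza-Klein (KK) photon. For a brane-localized Higgs sector, the Randall-Sundrum (RS) metric is shown to be the unique minimizer of the $\varrho$ parameter, to all orders in the Higgs vacuum expectation value. At leading order, the RS expressions for the shift of the $W^\pm$-boson mass and for the gauge overlap integrals governing $\Delta F=1$ and $\Delta F=2$ transitions yield sharp lower bounds valid for every such metric. For a bulk Higgs field the exact minimum of $\varrho$ at leading order is found over all metrics and all profiles, as a function of the scale $\mu$ that measures the sensitivity of the Higgs mass to its bulk mass term. For a large hierarchy, $(\varrho-1)\mu^2$ can be reduced to $8/9$ of its value in the minimal RS model, but no further. With a brane-localized Higgs sector and $k=10^{18}$ GeV, the present value of $m_W$ requires $m_1>21$ TeV at tree level, whatever the metric.

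## 1 Introduction

The Standard Model (SM) offers no reason why the weak scale should lie so far below the Planck scale. The Randall-Sundrum (RS) model [1] attributes this hierarchy to the gravitational redshift along a fifth dimension. We consider the general metric

$$ds^2=e^{-2\sigma(y)}\,\eta_{\mu\nu}\,dx^\mu dx^\nu-\ell^2dy^2\,,\qquad y\in[0,1]\,,\qquad\sigma(0)=0\,,\tag{1}$$

with an ultra-violet (UV) brane at $y=0$ and an infra-red (IR) brane at $y=1$. The local curvature scale and its redshifted value are

$$k(y)=\frac{\sigma'(y)}{\ell}\,,\qquad\kappa(y)=k(y)\,e^{-\sigma(y)}\,.\tag{2}$$

In the RS model $\sigma=Ly$ with $L\approx37$, and $M_{\rm KK}=\kappa(1)$ sets the masses of the Kaluza-Klein (KK) modes. We will assume only that $\sigma$ is twice continuously differentiable, with

$$k\equiv k(0)>0\,,\qquad\sigma''(y)\ge0\,.\tag{3}$$

By the Einstein equations, the second inequality is the null energy condition (NEC) [2]. It holds whenever the background is supported by scalar fields with positive kinetic terms, for any potential.

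Casagrande, Goertz, Haisch, Neubert and Pfoh [3] solved the RS model with bulk SM fields and a brane-localized Higgs sector exactly at tree level. They worked out its flavor-changing couplings and its corrections to electroweak precision observables, many of which are enhanced by $L$. They found that a KK scale of a few TeV is viable if the Higgs boson is heavy or if $L$ is reduced. The first option has since been excluded, and the bounds have been updated accordingly [4,5].

It is natural to ask whether a different metric can do better. Delgado and Falkowski [6] showed that the $T$ parameter is large whenever a certain volume factor is large. They argued that this should be so in backgrounds that solve the hierarchy problem, but stressed that the argument is heuristic and has counterexamples. Archer and Huber [7] likewise concluded that exceptions exist but appear contrived. Cabrer, von Gersdorff and Quirós [8,9] then showed that an IR deformation of the metric, combined with a bulk Higgs field, admits KK masses near 1 TeV and eases the flavor constraints [10] (see also [11]). Unconventional Higgs profiles have been used for the same purpose [12]. These works contain general integral formulae, but their bounds refer to particular families of metrics and profiles. To our knowledge, the optimum over all of them has not been determined.

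Here we solve this optimization problem. The key observation is that the NEC forces the warp factor to cross that of a suitably chosen RS model only once. Crossing arguments are a standard tool for one-dimensional eigenvalue problems, and the comparison of convex with linear potentials in [13] is close in spirit to ours. Energy conditions have been used before to bound spin-two KK masses [14], and variational methods to bound the radion mass [15]. Our results concern instead the low-energy effects of the entire gauge tower.

The plan of the paper is the following. Section 2 collects known formulae for bulk gauge fields, and Section 3 develops the comparison with the RS metric. The main results are derived in Sections 4 to 6. They are the bounds (25) and (27) for a brane-localized Higgs sector, the flavor bounds (32) and (34), and the optimum (41) for a bulk Higgs field. Section 7 confronts them with data, and Section 8 gives our conclusions. One technical step is deferred to an appendix.

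## 2 Bulk Gauge Fields

### 2.1 Kaluza-Klein Decomposition

The bulk gauge group is that of the SM, with minimal kinetic terms and Neumann boundary conditions. As in [3], we work at tree level and omit brane-localized gauge kinetic terms. The light Higgs doublet and the fermion zero modes are described by probability densities $\omega_h(y)$ and $\omega_f(y)$, which multiply their four-dimensional (4D) kinetic terms. We write $\Omega_i(y)=\int_0^y\omega_i$. For a Higgs sector on the IR brane, $\Omega_h=0$ for $y<1$. Integrals without limits run over $y\in[0,1]$.

The gauge-boson profiles obey

$$-\Big(\frac{\chi'}{q}\Big)'+M_V^2\,\omega_h\,\chi=m^2\chi\,,\qquad q(y)\equiv\ell^2e^{2\sigma(y)}=\frac{\sigma'(y)^2}{\kappa(y)^2}\,.\tag{4}$$

Here $M_W=gv/2$ and $M_Z=M_W/c_w$, with $c_w^2=1-s_w^2=g^2/(g^2+g'^2)$. We denote the physical masses by $m_{W,Z}$.

For photons and gluons $M_V=0$. Their massive modes $\chi_n$, normalized to $\int\chi_n^2=1$, are the derivatives of the solutions to

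$$-\psi''=m_n^2\,q\,\psi\,,\qquad\psi(0)=\psi(1)=0\,.\tag{5}$$

This is the equation of a vibrating string with density $q$. Condition (3) says that $\ln q$ is increasing and convex. From now on $\psi$ denotes the ground state of (5), which has mass $m_1$ and is positive and strictly concave in the interior. By the variational principle, $m_1$ strictly decreases if $q$ is replaced by a different density that is nowhere smaller.

### 2.2 Sums over Kaluza-Klein Modes and Precision Observables

The formulae of this subsection are not new [6,7,9]. Parseval's identity for (5) gives

$$\sum_{n\ge1}\frac{\chi_n(y)\,\chi_n(y')}{m_n^2}=\int_0^1dx\,q(x)\,[\theta(x-y)-x]\,[\theta(x-y')-x]\,.\tag{6}$$

Averaging both arguments with $\omega_h$, or placing both on one of the branes, leads to

$$\Sigma_h=\int q\,(y-\Omega_h)^2\,,\qquad\Sigma_{\rm IR}=\int q\,y^2\,,\qquad\Sigma_{\rm UV}=\int q\,(1-y)^2\,.\tag{7}$$

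Treating the Higgs term in (4) as a perturbation, one has up to relative corrections of $\mathcal O(v^4)$

$$m_V^2=M_V^2\,(1-M_V^2\Sigma_h)\,,\qquad\frac{G_F}{\sqrt2}=\frac{g^2}{8}\Big(\frac1{M_W^2}+J\Big)\,,\qquad J=\int q\,(\Omega_e-\Omega_h)(\Omega_\mu-\Omega_h)\,.\tag{8}$$

The labels $e,\mu$ refer to the lepton doublets, whose mixing with KK fermions we neglect. It follows that

$$\varrho\equiv\frac{m_W^2}{c_w^2m_Z^2}=1+s_w^2m_Z^2\,\Sigma_h+\mathcal O(v^4)\,,\tag{9}$$

and that $s_w^2m_W^2=\pi\alpha/(\sqrt2G_F)\,[1+m_W^2(J-\Sigma_h)]$. Eliminating $s_w$ between these two relations, we obtain the shift of the $W^\pm$-boson mass at fixed $\alpha$, $G_F$ and $m_Z$,

$$\delta m_W=C_W\,(2\Sigma_h-J)\,,\qquad C_W=\frac{s_w^2\,m_W^3}{2(c_w^2-s_w^2)}\,.\tag{10}$$

## 3 Comparison with Anti-de Sitter Space

### 3.1 The Reference Model

An RS model with volume factor $L$ and KK scale $M$ has the density

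$$q_{L,M}(y)=\frac{L^2}{M^2}\,e^{-2L(1-y)}\,.\tag{11}$$

Its first KK mass is $x_1(L)\,M$, where $x_1(L)^2$ is the lowest Dirichlet eigenvalue of $-\partial_u^2\psi=x^2e^{-2u}\psi$ on $[0,L]$. Enlarging the interval lowers this eigenvalue, so $x_1(L)$ is decreasing, and $x_1(L)e^{-L}$ falls from $\infty$ to 0. For any background we can therefore *define* $L$ and $M_{\rm KK}$ by

$$m_1=x_1(L)\,M_{\rm KK}\,,\qquad M_{\rm KK}=k\epsilon\,,\qquad\epsilon=e^{-L}\,.\tag{12}$$

These are the parameters of the unique RS model with the same $k$ and $m_1$. We assume $L\ge3$, which covers all cases of interest. Quantities in this reference model carry a bar. Its density is $\bar q=q_{L,M_{\rm KK}}$, and

$$\bar\Sigma_{\rm IR}=\frac1{2M_{\rm KK}^2}\Big(L-1+\frac{1-\epsilon^2}{2L}\Big)\,,\qquad\bar\Sigma_{\rm UV}=\frac{1-\epsilon^2(1+2L+2L^2)}{4LM_{\rm KK}^2}\,,\qquad\int\bar q=\frac{L(1-\epsilon^2)}{2M_{\rm KK}^2}\,.\tag{13}$$

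Now consider $\ln(q/\bar q)$. This function is convex, has slope $2(\sigma'-L)$, and equals $2\ln(\sigma'(0)/L)$ at $y=0$. If $\sigma'(0)>L$, it would be positive everywhere. If $\sigma'(1)<L$, it would be negative everywhere. Both cases are impossible, because $q$ and $\bar q$ have the same lowest eigenvalue. Hence

$$\sigma'(0)\le L\le K\equiv\sigma'(1)\,.\tag{14}$$

In particular $q(0)\le\bar q(0)$. Since the set on which a convex function is non-positive is an interval, there is a point $y_*$ such that

$$q\le\bar q\quad\text{for }y<y_*\,,\qquad q\ge\bar q\quad\text{for }y>y_*\,.\tag{15}$$

Unless $q\equiv\bar q$, the difference takes both signs, so that $0<y_*<1$.

### 3.2 Moments of the Warp Factor

The next two relations hold for any pair of densities that have equal lowest eigenvalues and cross as in (15). The Wronskian $\mathcal W=\psi'\bar\psi-\psi\bar\psi'$ vanishes on both branes. By (5) and (15) it first rises and then falls, so that

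$$\mathcal W'=-m_1^2\,(q-\bar q)\,\psi\bar\psi\,,\qquad\mathcal W\ge0\,.\tag{16}$$

Integrating gives $\int(q-\bar q)\psi\bar\psi=0$. Let $f$ be a weight for which $H=f/(\psi\bar\psi)$ is non-decreasing. Then

$$\int(q-\bar q)\,f=\int(q-\bar q)\,\psi\bar\psi\,\big[H(y)-H(y_*)\big]\ge0\,,\tag{17}$$

because the last integrand is non-negative.

Concavity of $\psi$ implies that $y/\psi$ is strictly increasing and $(1-y)/\psi$ strictly decreasing, and likewise for $\bar\psi$. The weights $f=y^2$ and $f=-(1-y)^2$ are thus admissible, and we find

$$\Sigma_{\rm IR}\ge\bar\Sigma_{\rm IR}\,,\qquad\Sigma_{\rm UV}\le\bar\Sigma_{\rm UV}\,,\tag{18}$$

with equality only for the RS metric.

We also need the weight $f=2y^2-1$. Being increasing, $q$ crosses the constant density $\pi^2/m_1^2$ as in (15). For this pair (16) reads $\psi'/\psi\ge\pi\cot\pi y$. Hence $\psi$ increases on $[0,\frac12]$, and so does $\bar\psi$. We can now check that $H$ is non-decreasing on three consecutive intervals:

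- On $(0,\frac12]$, the function $-f$ is positive and decreasing, while $\psi\bar\psi$ increases.
- On $[\frac12,\frac1{\sqrt2}]$, the ratio $-f/(1-y)^2$ is non-negative and has the derivative $(2-4y)/(1-y)^3\le0$, while $(1-y)^2/(\psi\bar\psi)$ decreases.
- On $[\frac1{\sqrt2},1)$, both $f/y^2$ and $y^2/(\psi\bar\psi)$ are non-negative and increasing.

With (13) we obtain

$$\int q\,(2y^2-1)\ge\int\bar q\,(2y^2-1)=\frac{(L-1)^2+\epsilon^2(L^2-1)}{2LM_{\rm KK}^2}\,.\tag{19}$$

### 3.3 Local Constraints on the Curvature

For a bulk Higgs field we will need pointwise information. Fix $y$, and let $S=\sigma'(y)$ and $d(y)=\ln[\kappa(y)/M_{\rm KK}]$. A convex function lies above its tangents, so for all $x\in[0,1]$

$$q(x)\ge\frac{S^2}{\kappa(y)^2}\,e^{-2S(y-x)}=q_{S,M_S}(x)\,,\qquad M_S=\kappa(y)\,e^{-S(1-y)}\,.\tag{20}$$

Convexity also gives $yS\ge\sigma(y)=\ln[k(y)/\kappa(y)]\ge\ln[k/\kappa(y)]=L-d(y)$.

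If $S\le L$, subtracting this inequality yields $(1-y)S\le d(y)$. If $S>L$, relation (20) implies $m_1\le x_1(S)M_S\le x_1(L)M_S$. Then $M_{\rm KK}\le M_S$, which is again the statement $(1-y)S\le d(y)$. Thus at every point

$$y\,\sigma'(y)\ge L-d(y)\,,\qquad(1-y)\,\sigma'(y)\le d(y)\,.\tag{21}$$

Both relations are equalities in the RS model. The second one shows that $\kappa(y)\ge M_{\rm KK}$ everywhere.

## 4 Brane-Localized Higgs Sector

### 4.1 The $\varrho$ Parameter to All Orders

For a Higgs sector on the IR brane no expansion in $v$ is required. For $0\le s<m_1^2$, define $\varphi_s$ by

$$-\varphi_s''=s\,q\,\varphi_s\,,\qquad\varphi_s(0)=0\,,\qquad\varphi_s(1)=1\,.\tag{22}$$

It is given by the convergent series $\varphi_s=\sum_{n\ge0}(s\,\mathcal Gq)^n\,y$, where $\mathcal G$ is the Dirichlet Green's operator of $-\partial_y^2$. The kernel of $\mathcal G$ is positive, so $\varphi_s(y)$ is positive and increases with $s$ at each interior point.

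A profile $\chi\propto\varphi_s'$ solves (4) in the bulk and satisfies the UV boundary condition. The IR condition $\chi'(1^-)=-M_V^2\,q(1)\,\chi(1)$ becomes

$$m_V^2=M_V^2\,N(m_V^2)\,,\qquad N(s)\equiv\varphi_s'(1)=1-s\int q\,y\,\varphi_s\,.\tag{23}$$

The function $N$ decreases from 1 to $-\infty$. Equation (23) therefore has exactly one root below $m_1^2$, and $N$ is positive there. We arrive at the exact formula $\varrho=N(m_W^2)/N(m_Z^2)$.

Green's identity gives $\bar N-N=s\int(q-\bar q)\,\varphi_s\bar\varphi_s$. Let $h=\varphi_s/\psi$ and $\bar h=\bar\varphi_s/\bar\psi$. From (5) and (22),

$$h'=(m_1^2-s)\,r\,,\qquad r(y)=\frac1{\psi(y)^2}\int_0^yq\,\varphi_s\,\psi\,,$$

and similarly for $\bar h$. Using (16) and integrating by parts, we find

$$\bar N(s)-N(s)=-\frac s{m_1^2}\int\mathcal W'\,h\bar h=s\Big(1-\frac s{m_1^2}\Big)\int\mathcal W\,\big(r\bar h+h\bar r\big)\,.\tag{24}$$

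There are no boundary terms. At $y=0$ the product $h\bar h$ is bounded. At $y=1$ it grows like $(1-y)^{-2}$, whereas $\mathcal W=\mathcal O((1-y)^3)$.

The Wronskian is non-negative and independent of $s$, while $h,\bar h,r,\bar r$ are positive and increase with $s$. Hence $\bar N-N$ is non-negative, and it is non-decreasing for $s\le m_1^2/2$. Suppose that $m_1\ge\sqrt2\,m_Z$. On $[0,m_Z^2]$ we have $\bar N\ge N>0$, and $\bar N$ decreases. The ratio $N/\bar N=1-(\bar N-N)/\bar N$ is thus non-increasing. Comparing its values at $m_W^2$ and $m_Z^2$ gives our first main result,

$$\boxed{\ \varrho\ \ge\ \bar\varrho=\frac{\bar N(m_W^2)}{\bar N(m_Z^2)}\ }\,,\qquad\bar N(x^2M_{\rm KK}^2)=-Lx\,\frac{Y_0(x\epsilon)J_1(x)-J_0(x\epsilon)Y_1(x)}{Y_0(x\epsilon)J_0(x)-J_0(x\epsilon)Y_0(x)}\,.\tag{25}$$

Equality requires $\mathcal W\equiv0$, that is, $q\equiv\bar q$.

With $N=\bar N$, relation (23) is the exact eigenvalue equation of [3]. Among all backgrounds obeying (3) with given $k$, $m_W$, $m_Z$ and $m_1\ge\sqrt2\,m_Z$, the solution found there is thus the unique one with the smallest $\varrho$.

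### 4.2 The $T$ Parameter and the $W^\pm$-Boson Mass

For UV-localized fermions, in the convention of [3,6], one has $\alpha T=s_w^2m_Z^2\int q\,y(2-y)$ at $\mathcal O(v^2)$. Since $y(2-y)\ge y^2$, relation (18) gives

$$T\ge\frac{\pi v^2}{2c_w^2M_{\rm KK}^2}\,(L-1)\,.\tag{26}$$

The RS value has $L-1/(2L)$ in place of $L-1$ [3]. The volume enhancement anticipated in [6,7] is therefore a consequence of the NEC.

This condition cannot be dropped. Take a smoothed version of the concave function $\sigma=\min(k\ell y,\sigma_0)$ and let $\ell\to\infty$. Then $m_1/k\to0$, so that $L\to\infty$. Yet $m_1^2\Sigma_{\rm IR}$ tends to the flat-space value $\pi^2/3$, in violation of (18).

The bound on $m_W$ needs no assumption about the localization of the leptons. Since $0\le\Omega_{e,\mu}\le1$, we have $J\le\int q$. Relations (10) and (19) then imply, at $\mathcal O(v^2)$,

$$\boxed{\ \delta m_W\ \ge\ C_W\,\frac{(L-1)^2}{2L\,M_{\rm KK}^2}\ }\,.\tag{27}$$

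Up to the $\epsilon^2$ term dropped from (19), the bound is attained in the RS model with UV-localized leptons.

## 5 Bulk Fermions and Flavor Violation

### 5.1 Overlap Integrals

We keep the Higgs sector on the IR brane and work at $\mathcal O(v^2)$. The bulk fermion masses $M_f(y)$ are taken to be diagonal in a fixed basis, but may depend on $y$. With $c_f(y)=\pm M_f(y)/k(y)$ in the sign convention of [3], the zero modes satisfy

$$\frac{\omega_f'}{\omega_f}=\big[1+2c_f(y)\big]\,\sigma'\,,\qquad F_f^2\equiv\frac{\omega_f(1)}K\,.\tag{28}$$

In the RS model with constant $c_f$, the quantity $F_f$ is the zero-mode profile $|F(c_f)|$ of [3]. In any background the mass matrices are $(v/\sqrt2)\,F_{Q_i}Y_{ij}F_{f_j}$, where $Y=k(1)\,Y^{\rm(5D)}/2$ is the Yukawa matrix in units of the curvature at the IR brane. Fixing the $F_f$ and $Y$ thus fixes the fermion masses and mixings.

The $Z^0$-boson profile is proportional to $1-m_Z^2\int_0^ydx\,x\,q(x)$. Up to a universal factor, the left-handed couplings are therefore

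$$\mathbf g_L^f=(T_3^f-s_w^2Q_f)\Big[\mathbf 1-m_Z^2\,\mathbf U_f^\dagger\,{\rm diag}(D_{Q_i})\,\mathbf U_f\Big]-T_3^f\,\boldsymbol\delta_F\,,\tag{29}$$

and the right-handed ones have an analogous form. Here $\mathbf U_f$ is the rotation to the mass basis, and $\boldsymbol\delta_F\ge0$ is the Gram matrix of the $SU(2)_L$ singlet admixtures [3].

KK-gluon exchange is governed by the average of (6) with $\omega_f$ and $\omega_{f'}$ [9,10]. Only one term in this average, $E_{ff'}$, depends on both labels and can change flavor at both vertices. With $R_f=1-\Omega_f$, the two overlap integrals are

$$D_f=\int q\,y\,R_f\,,\qquad E_{ff'}=\int q\,R_f\,R_{f'}\,.\tag{30}$$

In the RS model $2M_{\rm KK}^2D_f$ is the combination $L\Delta-\Delta'$ of [3], taken in the bulk mass basis.

### 5.2 Couplings of the $Z^0$ Boson

Choose a constant $c\ge-\frac12$ with $c_f(y)\le c$ for all $y$, and set $\nu=1+2c\ge0$. Since $\sigma'\le K$, relation (28) gives $\omega_f\ge KF_f^2\,e^{-\nu K(1-y)}$. Consequently

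$$R_f\ge KF_f^2\,G\,,\qquad G(y)=\int_y^1dx\,e^{-\nu K(1-x)}\,.$$

The function $G$ obeys $0\le G\le1-y$ and $G'=\nu KG-1$. As $q\,y\,G$ vanishes on both branes,

$$0=\int(q\,y\,G)'=\int q\,\big[(2\sigma'+\nu K)\,yG+G-y\big]\le(2+\nu)K\int q\,y\,G-\int q\,(2y-1)\,.\tag{31}$$

The last integral equals $\Sigma_{\rm IR}-\Sigma_{\rm UV}$, for which the two inequalities in (18) act in the same direction. Using (13), we obtain

$$\boxed{\ D_f\ \ge\ \frac{F_f^2}{3+2c}\;\frac{L-1+\epsilon^2(L+1)}{2M_{\rm KK}^2}\ }\,.\tag{32}$$

Equality holds in the RS model with $c_f=c=-\frac12$. For larger constant $c$, the RS result of [3] has $L-\frac{5+2c}{2(3+2c)}$ in place of $L-1$. The bound is then still attained up to a relative difference of $1/(2L-2)$.

The contribution of $\boldsymbol\delta_F$ to the $Z^0b_L\bar b_L$ vertex has the same sign as that of $D_{Q_i}$. If $c_i\ge-\frac12$ denotes an upper bound on $c_{Q_i}(y)$, the non-universal shift therefore satisfies

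$$\delta g_L^b\ge\Big(\frac12-\frac{s_w^2}3\Big)\frac{m_Z^2\,(L-1)}{2M_{\rm KK}^2}\sum_i\frac{|(U_d)_{i3}|^2\,F_{Q_i}^2}{3+2c_i}\,.\tag{33}$$

### 5.3 Kaluza-Klein Gluon Exchange

The light quarks that enter $K$–$\bar K$ mixing typically have $c_f(y)\le-\frac12$, which we now assume. Then $R_f\ge KF_f^2(1-y)$, so that $E_{ff'}\ge F_f^2F_{f'}^2\,K^2\Sigma_{\rm UV}$.

Since (18) bounds $\Sigma_{\rm UV}$ from the wrong side, we make a second comparison. Let $q_K$ be the RS density with volume factor $K$ and first KK mass $m_1$. The function $\ln(q_K/q)$ has slope $2(K-\sigma')\ge0$, so the pair $(q_K,q)$ crosses as in (15). Relation (17) with $f=-(1-y)^2$ gives $\Sigma_{\rm UV}\ge\Sigma_{\rm UV}[q_K]$.

In Appendix A we show that $K^2\Sigma_{\rm UV}[q_K]$ increases with $K$ for $K\ge3$. Because $K\ge L$ by (14), it follows that

$$\boxed{\ E_{ff'}\ \ge\ F_f^2F_{f'}^2\,L^2\,\bar\Sigma_{\rm UV}\ }\,,\qquad L^2\bar\Sigma_{\rm UV}\simeq\frac L{4M_{\rm KK}^2}\,.\tag{34}$$

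Equality again holds in the RS model with $c_f=c_{f'}=-\frac12$.

Note that (32) and (34) constrain the individual overlap integrals. Off-diagonal amplitudes are linear combinations of them, and can still be suppressed by degeneracy or alignment in flavor space.

## 6 Higgs Sector in the Bulk

### 6.1 Sensitivity Scale of the Higgs Mass

For a bulk Higgs field there is no bound in terms of $m_1$ and $k$ alone, since the flat profile $\Omega_h=y$ gives $\Sigma_h=0$. Such a Higgs field, however, is not protected by the redshift. A bulk mass term $\xi\,k(y)^2|\Phi|^2$ shifts the 4D mass parameter by $\xi\mu^2$ to first order in $\xi$, where

$$\mu^2\equiv\int\omega_h\,\kappa^2\,.\tag{35}$$

In the model of [3] one has $\mu=M_{\rm KK}$, and in general $\mu\ge M_{\rm KK}$ by (21). We will minimize $\Sigma_h$, and hence $\varrho$ at $\mathcal O(v^2)$, for given $k$, $m_1$ and $\mu$. Both the metric and the Higgs profile are varied. The latter may be any probability measure on $[0,1]$.

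### 6.2 Elimination of the Metric

Let $P(\tau)$ be the Higgs probability of the region in which $d(y)\le\tau$, that is, $\kappa\le M_{\rm KK}e^\tau$. Let $y_u=\inf\{y:\Omega_h(y)\ge u\}$ for $u\in(0,1)$. If $u$ is uniformly distributed, then $y_u$ has the distribution $\omega_h$. Moreover, $y_u>y$ is equivalent to $u>\Omega_h(y)$. With $x_+=\max(x,0)$ we thus have $(y-\Omega_h)_+^2=2\int_0^1du\,(y-u)_+\,\theta(y_u-y)$, and hence

$$\Sigma_h\ge\int_0^1du\,I_u\,,\qquad I_u=2\int_0^{y_u}dy\,(y-u)_+\,q(y)\,.\tag{36}$$

Set $S=\sigma'(y_u)$ and $d_u=d(y_u)$. The two relations (21) combine to give

$$S\,(y_u-u)=(1-u)\,Sy_u-u\,S(1-y_u)\ge L(1-u)-d_u\,.$$

We insert the tangent bound (20) at the point $y_u$ and substitute $z=S(y_u-y)$ and $\tau=z+d_u$. This yields

$$I_u\ge\frac2{\kappa(y_u)^2}\int_0^\infty dz\,e^{-2z}\big[S(y_u-u)-z\big]_+\ge\frac2{M_{\rm KK}^2}\int_{d_u}^\infty d\tau\,e^{-2\tau}\big[L(1-u)-\tau\big]_+\,.\tag{37}$$

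Now integrate over $u$ at fixed $\tau$. The set on which $d_u\le\tau$ has measure $P(\tau)$. The integrand is non-increasing in $u$, so the integral is smallest if this set is $[1-P(\tau),1]$. We conclude that

$$\Sigma_h\ge\frac1{LM_{\rm KK}^2}\int_0^Ld\tau\,e^{-2\tau}\,p(\tau)^2\,,\qquad p(\tau)\equiv\big[LP(\tau)-\tau\big]_+\,.\tag{38}$$

The metric now enters only through the distribution of $\kappa$ seen by the Higgs field, and $\kappa(y)$ need not be monotonic. In the RS model $\tau=L(1-y)$ and $P=1-\Omega_h$ almost everywhere. There (38) is an equality for every profile with $\Omega_h\le y$.

### 6.3 The Optimal Profile

By definition $0\le p\le L-\tau$ and $1-P\ge(L-\tau-p)/L$. Also, $\mu^2/M_{\rm KK}^2=1+2\int_0^\infty d\tau\,e^{2\tau}(1-P)$. For any $\lambda\ge0$ it follows that

$$M_{\rm KK}^2\Sigma_h+\lambda\,\frac{\mu^2}{M_{\rm KK}^2}\ge\frac1L\int_0^Ld\tau\,e^{-2\tau}p^2+\lambda\bigg[1+\frac2L\int_0^Ld\tau\,e^{2\tau}(L-\tau-p)\bigg]\,.\tag{39}$$

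The right-hand side is minimized point by point by $p=\min(\lambda e^{4\tau},L-\tau)$. For $\delta\in[0,L]$ we choose $\lambda=\Lambda e^{-4\delta}$ with $\Lambda=L-\delta$, so that the two branches meet at $\tau=\delta$. The minimum is $\mathcal A(\delta)+\lambda\mathcal B(\delta)$, where

$$\begin{aligned}\mathcal A(\delta)&=\frac{e^{-2\delta}}L\bigg[\frac{4-e^{-6\delta}}6\,\Lambda^2-\frac\Lambda2+\frac{1-e^{-2\Lambda}}4\bigg]\,,\\[1mm]\mathcal B(\delta)&=\frac{e^{2\delta}}L\bigg[\frac{2+e^{-6\delta}}3\,\Lambda+\frac{1-e^{-2\delta}}2\bigg]\end{aligned}\tag{40}$$

are the values of the first term and of the bracket in (39). Hence, for every metric obeying (3) and every Higgs profile,

$$\boxed{\ \mu^2\le\mathcal B(\delta)\,M_{\rm KK}^2\quad\Longrightarrow\quad\Sigma_h\ge\frac{\mathcal A(\delta)}{M_{\rm KK}^2}\ }\,.\tag{41}$$

The result cannot be improved for any $\delta$. Both relations become equalities for the RS metric with

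$$\Omega_h(y)=\Big[\,y-\frac\lambda L\,e^{4L(1-y)}\Big]_+\qquad(y<1)\,,\tag{42}$$

the remaining weight $\lambda/L$ being placed on the IR brane. This measure is a limit of smooth positive densities, each of which is a zero mode for suitable $y$-dependent bulk and brane masses. The curve (40) runs from the model of [3] at $\delta=0$ to the flat profile at $\delta=L$.

A simpler form is useful in applications. Let $\Lambda_\mu=\ln[2k/(3\mu)]$ and assume $\Lambda_\mu\ge2L/3$. From (40) we have $\mathcal B(L-\Lambda_\mu)\ge\mu^2/M_{\rm KK}^2\ge\mathcal B(0)$. By continuity there is a $\delta$ with $\mathcal B(\delta)=\mu^2/M_{\rm KK}^2$ and $\Lambda\ge\Lambda_\mu$. Setting $\eta=e^{-6\delta}$, relation (40) also gives $\mathcal{AB}\ge(4-\eta)(2+\eta)\Lambda^2(\Lambda-1)/(18L^2)$. Since $(4-\eta)(2+\eta)\ge8$, we find

$$\mu^2\,\Sigma_h\ge\frac49\,\frac{\Lambda_\mu^2\,(\Lambda_\mu-1)}{L^2}\,.\tag{43}$$

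For $L\gg1+\ln(\mu/M_{\rm KK})$ the right-hand side is approximately $4L/9$, whereas the minimal RS model has $\mu^2\Sigma_h\approx L/2$. The freedom to choose both the metric and the Higgs profile thus gains at most a factor of $8/9$ in this limit. This factor is approached for $1\ll\delta\ll L$.

As a check, consider the RS profiles $\Omega_h\simeq e^{-nL(1-y)}$ with $n>2$. At large $L$ they give $\mu^2\Sigma_h=\frac L2\,n^3/[(n+1)(n^2-4)]$. The smallest value of this expression is about $0.95\,L/2$, in agreement with (43).

## 7 Phenomenological Applications

### 7.1 Bounds on the Kaluza-Klein Scale

The recent electroweak fit [16] quotes the measured value $m_W=(80.3625\pm0.0077)$ GeV, which excludes the CDF result, and the indirect value $(80.3558\pm0.0061)$ GeV. We adopt the latter as the SM prediction and add the errors in quadrature. This is a single-observable estimate and does not replace a global fit. With $s_w^2=0.2315$ one has $C_W=112\ {\rm MeV\,TeV}^2$, and the one-sided 95% limit reads

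$$\delta m_W<23\ {\rm MeV}\,,\qquad2\Sigma_h-J<\Delta\equiv0.206\ {\rm TeV}^{-2}\,.\tag{44}$$

For a brane-localized Higgs sector and $k=10^{18}$ GeV, relation (27) gives $M_{\rm KK}>8.6$ TeV, where $L\approx32.4$ and $x_1\approx2.45$. Therefore

$$m_1>21\ {\rm TeV}\tag{45}$$

for every metric obeying the NEC and every localization of the leptons. For the two volumes considered in [3], $L=\ln10^{16}$ and $L=\ln10^3$, the limits are 22 TeV and 9 TeV. These numbers exceed those of [3] because the data have improved. What is new is that they apply to all backgrounds (3).

### 7.2 Bounds on the Sensitivity Scale

For a bulk Higgs field we assume $c_f(y)\le-\frac12$ for the light lepton doublets, so that $y\le\Omega_{e,\mu}\le1$. The Cauchy-Schwarz and triangle inequalities give $J\le(\sqrt{\Sigma_h}+\sqrt{\Sigma_{\rm UV}})^2$. Combining this with (18) and (44), we obtain

$$\sqrt{\Sigma_h}<\sqrt{\bar\Sigma_{\rm UV}}+\sqrt{2\bar\Sigma_{\rm UV}+\Delta}\,.$$

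As an example, take $k=10^{18}$ GeV and $m_1\ge3$ TeV. Then $L<34.4$ and $\bar\Sigma_{\rm UV}<0.0049\ {\rm TeV}^{-2}$, so that $\Sigma_h<0.286\ {\rm TeV}^{-2}$. For $\mu\le6.5$ TeV, on the other hand, one has $\Lambda_\mu>32.2$, and (43) requires $\Sigma_h>0.287\ {\rm TeV}^{-2}$. Thus

$$\mu>6.5\ {\rm TeV}\tag{46}$$

for every such metric and every Higgs profile. The corresponding limit in the minimal RS model is $\mu=M_{\rm KK}>8.6$ TeV.

There is no conflict with the light KK spectra found in [8,9,11]. Relation (41) shows that they require $\mu$ to lie well above $M_{\rm KK}$. In [9] the tuning of the Higgs mass is measured with respect to the mass term on the IR brane, and that tuning can indeed be reduced. The sensitivity to the bulk mass remains. By (46), a change $\xi\approx2\cdot10^{-4}$ already shifts the 4D mass parameter by more than $m_h^2/2$.

## 8 Conclusions and Outlook

We have shown that the RS solution of [3] is extremal among all two-brane backgrounds that obey the null energy condition. At fixed UV curvature and first KK mass, it gives the smallest $\varrho$ parameter to all orders in the Higgs vacuum expectation value. At leading order, the RS metric also attains the smallest shift of $m_W$ and the smallest gauge overlap integrals for light quarks. This turns the expectation of [6,7] into sharp inequalities and identifies a physical hypothesis under which it is true.

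For a bulk Higgs field we have determined the exact leading-order trade-off between $\varrho$ and the sensitivity scale $\mu$. The optimum is again reached for the RS metric, with the profile (42). Deformed metrics can make the KK modes light, but for a Planckian hierarchy they can lower $\mu$ only slightly.

Our results hold at tree level and for the SM gauge group with minimal kinetic terms. They do not apply to models with a custodial gauge symmetry [17], large brane-localized kinetic terms [18], or species-dependent propagation along the fifth dimension [19]. Cutoff-scale operators and loops of KK fermions are not included. It would be interesting to extend the comparison method to the $S$ parameter of custodial models, and to the flavor-changing couplings in the presence of a bulk Higgs field.

## A Dependence of the RS Sums on the Volume

For the RS density $q_K$ with first KK mass $m_1$, relation (11) gives

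$$K^2\,\Sigma_{\rm UV}[q_K]=\frac{K\,x_1(K)^2}{m_1^2}\int_0^Kdu\,u^2e^{-2u}\,.\tag{A1}$$

The integral increases with $K$ and is smaller than $1/4$. It therefore suffices to show that $Kx_1(K)^2$ increases for $K\ge3$.

Let $\psi(u)$ be the ground state of $-\partial_u^2\psi=x_1^2e^{-2u}\psi$ on $[0,K]$, where $u=K(1-y)$. The standard formula for the variation of a Dirichlet eigenvalue with the endpoint reads

$$\frac{d\ln x_1^2}{dK}=-\frac{[\partial_u\psi(K)]^2}{\int_0^Kdu\,(\partial_u\psi)^2}=-\frac{\chi_1(0)^2}K\,.\tag{A2}$$

Hence $d\ln(Kx_1^2)/d\ln K=1-\chi_1(0)^2$. Keeping only the first term of the sum (6) at $y=y'=0$, we have $\chi_1(0)^2\le m_1^2\Sigma_{\rm UV}[q_K]\le x_1^2/(4K)$.

Finally, in terms of $t=e^{-u}$ the function $\zeta=\sqrt t\,\psi$ satisfies $-\partial_t^2\zeta-\zeta/(4t^2)=x_1^2\zeta$, with Dirichlet conditions on $[e^{-K},1]$. The potential is negative, so $x_1\le\pi/(1-e^{-K})$. For $K\ge3$ this gives $x_1^2<11<4K$, and thus $\chi_1(0)^2<1$, as required.
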